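\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{The fifth and sixth Painlev\'e equations in terms of entire
functions: optimal Hirota forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how simple a Hirota (gauge invariant) form of $P_{VI}$ can be when
its solution is written as a quotient $g/f$ of entire functions without
common zeros. The known form in two functions contains a quadrilinear
equation, and the known bilinear form uses eight functions. We give a
trilinear pair in two functions and a bilinear system in three. In the main
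part we prove that the degree of the first and the number of functions in
the second are minimal. For $P_{VI}$, and for $P_V$ with $\delta\ne0$, the
functions $f,g$ satisfy at most one Hirota bilinear equation, whatever the
order, the gauge and the independent variable. The proof goes through a
limit of large energy, where the question becomes one about common zeros of
Hermite polynomials.
\end{abstract}

\section{Introduction}
Away from the fixed singularities a Painlev\'e transcendent is a quotient
$y=g/f$ of holomorphic functions, which by custom are called entire. For the
first three equations Painlev\'e found simple differential equations for
such functions \cite{P02}, and they can be put in Hirota's bilinear form.
The last two equations have never been written as a bilinear pair for $f$
and $g$. Has the right pair been overlooked, or does it not exist? We will
show that it does not exist, and we will construct the next best forms.

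Quadratic and quartic equations for $f$ and $g$ were studied by Lukashevich
\cite{Luk}. Hietarinta and Kruskal \cite{HK} bilinearized $P_I$--$P_V$ with
at most three functions, but not $P_{VI}$ (see the account in \cite{ORGT}).
Ohta, Ramani, Grammaticos and Tamizhmani \cite{ORGT} then bilinearized
$P_{VI}$ with eight functions. Our starting point is the paper \cite{H} of
Hietarinta, who kept just $f$ and $g$. He needed a trilinear equation for
$P_V$ and a quadrilinear one for $P_{VI}$. There is also a quadratic equation
of fourth order for a single $\tau$-function of $P_{VI}$, going back to
Okamoto and to Jimbo and Miwa, and characterized by Hosoi and Sakai
\cite{HS}. It contains ordinary derivatives, so it is not gauge invariant,
and $y$ is recovered from it only through higher derivatives of $\tau$.

Our results are the following.
\begin{itemize}
\item $P_{VI}$ is equivalent to two \emph{trilinear} Hirota equations of
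second order for $f$ and $g$ (Theorem~\ref{T:tri}).
\item $P_{VI}$ has a \emph{bilinear} Hirota form in $f$, $g$ and one more
entire function (Theorem~\ref{T:three}).
\item Neither $P_{VI}$ nor $P_V$ with $\delta\neq0$ has a bilinear Hirota
form in $f$ and $g$ alone, if these have no common zeros
(Theorem~\ref{T:no}).
\end{itemize}
The last statement involves no ansatz. The order is unbounded, the
coefficients are arbitrary meromorphic functions, and the common factor of
$f$ and $g$ may depend on the solution in any way.

In Sec.~2 we collect the formulas for Hirota derivatives. In Sec.~3 we
construct the entire functions and derive the two new forms. Sec.~4 contains
the proof that they are optimal, and in Sec.~5 the various forms are
compared.

The equations under discussion are
\begin{align}
P_V:\quad y''={}&\Big(\frac1{2y}+\frac1{y-1}\Big)y'^2-\frac{y'}z
+\frac{(y-1)^2}{z^2}\Big(\alpha y+\frac\beta y\Big)
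+\frac{\gamma y}z+\frac{\delta y(y+1)}{y-1},\\
P_{VI}:\quad y''={}&\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-z}\Big)y'^2
-\Big(\frac1z+\frac1{z-1}+\frac1{y-z}\Big)y'\nonumber\\
&+\frac{y(y-1)(y-z)}{z^2(z-1)^2}\Big(\alpha+\frac{\beta z}{y^2}
+\frac{\gamma(z-1)}{(y-1)^2}+\frac{\delta z(z-1)}{(y-z)^2}\Big).
\end{align}
We use the Painlev\'e property \cite{GLS}: every solution is meromorphic on
the universal cover of $\mathbb C\setminus\{0\}$, respectively
$\mathbb C\setminus\{0,1\}$. A dot always stands for $z\,d/dz$.

\section{Hirota forms}
\subsection{Definitions}
The Hirota derivative with respect to a variable $x$ is
\[
D^n\phi\cdot\psi=\partial_\zeta^n\,\phi(x+\zeta)\psi(x-\zeta)\big|_{\zeta=0}.
\]
Following \cite{GRH,H}, a homogeneous differential equation is in Hirota
form if it is unchanged when all the functions are multiplied by $e^{ax}$.
The quadratic expressions in $f,g$ with this property are the
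\emph{bilinear forms}
\begin{equation}\label{E:L}
\cL(f,g)=\sum_{n=0}^N\big(a_nD^nf\cdot f+b_nD^ng\cdot f+c_nD^ng\cdot g\big),
\qquad a_n=c_n=0\ \text{ for odd }n.
\end{equation}
The coefficients are meromorphic in $x$. The \emph{order} is the largest $n$
that occurs, and the terms of that order form the \emph{top part}.

With $y=g/f$ and $h=(\log f)''$ we have
\begin{equation}\label{E:D}
\begin{gathered}
Dg\cdot f=f^2y',\qquad D^2f\cdot f=2f^2h,\qquad D^2g\cdot f=f^2(y''+2hy),\\
D^2g\cdot g=2f^2(yy''-y'^2+hy^2),\qquad D^3g\cdot f=f^2(y'''+6hy').
\end{gathered}
\end{equation}
In general $\cL(f,g)/f^2$ is a differential polynomial in $y$ and $h$.

\subsection{General gauge factors}
On a disc, two pairs without common zeros that have the same quotient differ
by a factor $e^\theta$, with $\theta$ holomorphic. Put $\kappa=\theta''$ and
\[
e^{\theta(x+\zeta)+\theta(x-\zeta)-2\theta(x)}
=\sum_{j\ge0}\Theta_j[\kappa]\frac{\zeta^{2j}}{(2j)!}.
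\]
Then $\Theta_j$ is a polynomial in $\kappa,\kappa'',\dots,\kappa^{(2j-2)}$,
and
\begin{equation}\label{E:Theta}
\Theta_j[\kappa]=\frac{(2j)!}{j!}\,\kappa^j+\text{terms of degree less than }j.
\end{equation}
By Leibniz' rule,
\[
D^n(e^\theta\phi)\cdot(e^\theta\psi)
=e^{2\theta}\sum_j\binom n{2j}\Theta_j[\kappa]\,D^{n-2j}\phi\cdot\psi .
\]
For a form of order $N$ we therefore get
\begin{equation}\label{E:omega}
\cL(e^\theta F,e^\theta G)=e^{2\theta}F^2\sum_{j=0}^M\omega_j\,\Theta_j[\kappa],
\qquad M=\lfloor N/2\rfloor,
\end{equation}
where the $\omega_j$ are differential polynomials in $G/F$ and $(\log F)''$.

\section{Solutions in terms of entire functions}
For each equation we first construct a \emph{standard pair} $(f_0,g_0)$ of
entire functions without common zeros. These are essentially the functions
of \cite{H}. The derivations are included because Sec.~4 needs them for all
values of the parameters.

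\subsection{$P_V$}
Assume $\delta\ne0$ and put $w=(y+1)/(y-1)$. Then $P_V$ becomes
\[
\ddot w=\frac{w\dot w^2}{w^2-1}-2\alpha\frac{w+1}{w-1}-2\beta\frac{w-1}{w+1}
-\tfrac12(\gamma z+\delta z^2w)(w^2-1).
\]
In terms of the energy
\begin{equation}\label{E:E5}
E=\frac{\dot w^2}{2(w^2-1)}-\frac{2\alpha}{w-1}-\frac{2\beta}{w+1}
+\frac{\gamma z}2w+\frac{\delta z^2}4(w^2-1)
\end{equation}
we obtain the polynomial system
\begin{equation}\label{E:sys5}
\begin{aligned}
\ddot w&=2wE+2\alpha+2\beta-\tfrac12\gamma z(3w^2-1)-\delta z^2w(w^2-1),\\
\dot E&=\tfrac12\gamma zw+\tfrac12\delta z^2(w^2-1).
\end{aligned}
\end{equation}
Thus $E$ is holomorphic wherever $w$ is finite. Comparing leading terms
shows that every pole of $w$ is simple, and that its residue $a$ in the
variable $\log z$ satisfies $\delta z^2a^2=-2$. At such a point $E$ has a
simple pole with residue $1$. Hence
\[
f_0=\exp\int E\,d\log z,\qquad g_0=wf_0
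\]
are entire and have no common zeros.

\subsection{$P_{VI}$}
Write $r=z-1$, $s=z+1$, $S=z(z-1)$ and $\Pi=y(y-1)(y-z)$. Painlev\'e's
function \cite{P06} (see \cite{H}, Sec.~4.6) is
\begin{equation}\label{E:m}
m=Q+V-\frac{y'}{y-z},\qquad Q=\frac{Sy'^2}{2\Pi},\qquad
V=-\frac{\alpha y}S+\frac\beta{ry}+\frac\gamma{z(y-1)}+\frac\delta{y-z}.
\end{equation}
We also need the quartic
$U=-\Pi V=\frac\alpha S(y^4-sy^3)+u_2y^2+u_1y+u_0$, where
\[
u_2=\frac{\alpha-\beta}r-\frac\gamma z-\delta,\qquad
u_1=\frac{\beta s}r+\gamma+\delta,\qquad u_0=-\frac{\beta z}r .
\]
In this notation $P_{VI}$ reads
$Sy''=\Pi_yQ-\big(S'+\frac S{y-z}\big)y'-\Pi V_y$. Differentiating
(\ref{E:m}) and using $S+\Pi_y-2y(y-1)=(y-z)^2$ gives
\[
Sm'=-(y+r)Q+\frac{S'y'}{y-z}+SV_z+y(y-1)V_y .
\]
We now eliminate $Q$ from these two equations by means of (\ref{E:m}). With
\[
(y+r)V+y(y-1)V_y+SV_z=\frac\alpha S\,y(s-2y),\qquad
\Pi_y-S=(y-z)(3y+z-2),
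\]
the result is
\begin{align}
Sm'&=-(y+r)m-y'+\frac\alpha S\,y(s-2y),\label{E:a}\\
Sy''&=\Pi_y\,m+(3y-s)y'+U_y,\label{E:b}\\
Sy'^2&=2\Pi m+2y(y-1)y'+2U.\label{E:c}
\end{align}
The last equation is (\ref{E:m}) itself.

Let $f=f_0=\exp\int m\,dz$ and $g=g_0=yf_0$. We substitute
(\ref{E:a})--(\ref{E:c}) into (\ref{E:D}), with $D=D_z$ and $h=m'$. All terms
of degree three and four in $y$ cancel, and three quadratic equations
remain:
\begin{align}
\A&:=-\tfrac12SD^2f\cdot f+\tfrac\alpha Sg(sf-2g)=rff'+fg',\label{E:A}\\
\B&:=SD^2g\cdot f+\tfrac{\alpha s}Sg^2-2u_2fg-u_1f^2\nonumber\\
&\phantom{:}=gg'+zff'-sfg'+(1-3z)f'g,\label{E:B}\\
\C&:=-\tfrac12SD^2g\cdot g-u_1fg-2u_0f^2=rgg'+zf'g.\label{E:C}
\end{align}
Here $\A,\B,\C$ denote the bilinear forms after the sign $:=$. Equations
(\ref{E:A}) and (\ref{E:C}) correspond to $Q_1$ and $Q_2$ of \cite{H}. It is
(\ref{E:B}) that will replace the quartic equation used there.

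The functions $f_0,g_0$ are entire and have no common zeros. Indeed, where
$y$ is finite, (\ref{E:a}) is a linear equation for $m$ with holomorphic
coefficients, so $f_0$ is holomorphic and nonzero. Near a pole of $y$ put
$q=1/y$ and $\tilde m=g_0'/g_0$. Then (\ref{E:C}) becomes
\[
S\tilde m'+(r+zq)\tilde m=-zq'-u_1q-2u_0q^2,
\]
so $g_0$ is holomorphic and nonzero there, and $f_0=qg_0$.

\subsection{A trilinear pair for $P_{VI}$}
Put $W=Dg\cdot f=fg'-f'g$ and $e=2z(2z-1)$. By (\ref{E:A})--(\ref{E:C}) the
standard pair satisfies
\[
z\A+\C-r\B=(z^2+z-1)fg'+(3z^2-3z+1)f'g=(z^2+z-1)W+e\,f'g .
\]
So on this pair $f'g$ equals the bilinear form
\[
\Y:=\frac{z\A+\C-r\B-(z^2+z-1)W}{2z(2z-1)} .
\]
This allows us to remove the ordinary derivatives from (\ref{E:A}) and
(\ref{E:C}) at the cost of one factor $f$ or $g$.

\begin{theorem}\label{T:tri}
For all $\alpha,\beta,\gamma,\delta$ the standard pair of every solution of
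$P_{VI}$ satisfies the trilinear Hirota equations
\begin{equation}\label{E:tri}
\begin{aligned}
T_1&:=g(\A-W)-(g+rf)\Y=0,\\
T_2&:=f\C-rgW-(zf+rg)\Y=0.
\end{aligned}
\end{equation}
Conversely, if $f,g$ satisfy (\ref{E:tri}) and
$y=g/f\not\equiv0,1,z,\infty$, then $y$ solves $P_{VI}$ and
$(f,g)=e^{a+bz}(f_0,g_0)$ with constants $a,b$.
\end{theorem}

\begin{proof}
The first statement follows by inserting $\Y=f'g$, (\ref{E:A}) and
(\ref{E:C}).

For the converse, define $m$ from $y$ by (\ref{E:m}). Let $p$ be
$(\log f)''$ minus the value of $m'$ prescribed by (\ref{E:a}), and let $q$
be $y''$ minus the right-hand side of $P_{VI}$. By (\ref{E:D}), $T_1/f^3$
and $T_2/f^3$ are affine in $p,q$, with coefficients depending on $z,y,y'$.
They vanish for $p=q=0$, because a solution of $P_{VI}$ passes through every
generic point $(z,y,y')$.

The linear parts of $\A/f^2$, $\B/f^2$ and $\C/f^2$ are $-Sp$, $S(2yp+q)$
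and $-Sy(yp+q)$. With $\ell=(y^2+2ry+z)p+(y+r)q$ this gives
\[
\frac{eT_1}{Sf^3}=(y+r)\ell-eyp,\qquad
\frac{eT_2}{Sf^3}=(ry+z)\ell-ey(yp+q).
\]
The determinant of these two linear forms in $p,q$ is
\[
-ey\,\big[\,2(y+r)(ry+z)-ey\,\big]=-2er\,\Pi\not\equiv0 .
\]
Hence $p=q=0$.
\end{proof}

The system (\ref{E:tri}) has total order four. Two of its integration
constants belong to $P_{VI}$, and the other two are the gauge constants
$a,b$.

\subsection{A bilinear system in three functions for $P_{VI}$}
In this subsection $D$ refers to the variable $\log z$, so that
$z^2D_z^2\phi\cdot\psi=D^2\phi\cdot\psi-(\phi\psi)\dot{}$. Put $v_i=zu_i$,
and take the entire function $k=\dot f_0$ as the third unknown. The
definition of $k$ and equations (\ref{E:A}), (\ref{E:C}) give
\begin{equation}\label{E:three}
\begin{gathered}
2Dk\cdot f=D^2f\cdot f,\\
\tfrac12rD^2f\cdot f+Dg\cdot f+kg=\tfrac\alpha r\,g(sf-2g),\\
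\tfrac12rD^2g\cdot g+zkg+v_1fg+2v_0f^2=0 .
\end{gathered}
\end{equation}
These equations contain $\gamma$ and $\delta$ only through $\gamma+\delta$.
To make the last parameter visible we derive one more equation. By
(\ref{E:B}), $g\dot g$ equals
\[
\Z:=rD^2g\cdot f+2Dg\cdot f+k(2sg-zf)+\tfrac{\alpha s}rg^2-2v_2fg-v_1f^2 .
\]
For $E=zm=k/f$, equations (\ref{E:a}) and (\ref{E:b}) read
\[
r\dot E=-yE-\dot y+\tfrac\alpha r\,y(s-2y),\qquad
r\ddot y=\Pi_yE+(3y-2)\dot y+zU_y .
\]
Differentiating the second and adding $6\dot y$ times the first, we get
\begin{align*}
r(\dddot y+6\dot E\dot y)={}&3(y\ddot y-\dot y^2+y^2\dot E)+z\dot E
-(z+2)(\ddot y+2y\dot E)+2s(y\dot E-E\dot y)\\
&-2zy\dot E+z(1-2y)E+2v_2\dot y
+\tfrac{\alpha z}{r^2}(6y^2-4y^3)+2\dot v_2y+\dot v_1 .
\end{align*}
In the term $-2zy\dot E$ we use the first equation once more. Since
$Dk\cdot g=f^2(y\dot E-E\dot y)$ and $g\dot g=f^2(y^2E+y\dot y)$, the
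outcome is bilinear:
\begin{equation}\label{E:fourth}
\begin{aligned}
rD^3g\cdot f={}&\tfrac32D^2g\cdot g+\tfrac z2D^2f\cdot f-(z+2)D^2g\cdot f
+2sDk\cdot g+2v_2Dg\cdot f\\
&+\tfrac{2z}r\Z+zk(f-2g)+\tfrac{2\alpha z(2-z)}{r^2}g^2
+2\dot v_2fg+\dot v_1f^2 .
\end{aligned}
\end{equation}

\begin{theorem}\label{T:three}
For every solution of $P_{VI}$ the entire functions $f_0,g_0,\dot f_0$
satisfy the bilinear Hirota equations (\ref{E:three}) and (\ref{E:fourth}).
Conversely, let $f,g,k$ satisfy (\ref{E:three}), with
$y=g/f\not\equiv0,1,z,\infty$. Then $y$ solves $P_{VI}$ with parameters
$(\alpha,\beta,\gamma+c,\delta-c)$ for some constant $c$. If
(\ref{E:fourth}) holds too, and $y$ is not a constant multiple of $z-1$,
then $c=0$.
\end{theorem}

\begin{proof}
Only the converse remains. For $E=k/f$ the first equation of (\ref{E:three})
says that $\dot E$ is the function $h$ of (\ref{E:D}). The other two then
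determine $\dot E$ and $\ddot y$ in terms of $z,y,\dot y,E$.

The shift $(\gamma,\delta)\to(\gamma+c,\delta-c)$ leaves this system
unchanged and adds $c\,ry^2/z$ to $U$. Take a point where
$y\ne0,1,z,\infty$. By (\ref{E:c}) there is exactly one $c$ for which $E=zm$
at that point. The solution of the shifted $P_{VI}$ with the same values of
$y,\dot y$, together with its function $zm$, solves the same initial value
problem as $(y,E)$. So the two coincide.

It follows that (\ref{E:fourth}) holds with the shifted parameters. The
shift replaces $v_2$ by $v_2+cr$, and this changes the right-hand side of
(\ref{E:fourth}) by $2cf^2(r\dot y-zy)$. If the unshifted equation holds as
well, then $c=0$ or $r\dot y=zy$. In the second case $y$ is a multiple of
$z-1$.
\end{proof}

\section{Two functions do not suffice for a bilinear form}
Let $x$ be any local coordinate. That is, $z=z(x)$ is holomorphic and
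injective on a disc $\Omega$ and avoids the fixed singularities. In this
section $D=D_x$.

\begin{theorem}\label{T:no}
Consider $P_{VI}$ with arbitrary parameters, or $P_V$ with $\delta\ne0$. For
each solution $y$ choose, in any way, functions $f,g$ that are holomorphic
in $\Omega$, have no common zeros and satisfy $y=g/f$. Then any two bilinear
forms (\ref{E:L}) that vanish on all the chosen pairs are linearly dependent
over the meromorphic functions on $\Omega$.
\end{theorem}

We call a nonzero form that vanishes on all the chosen pairs an
\emph{identity}. An identity has order $N\ge2$, since otherwise all
solutions would satisfy one equation of order at most one.

The theorem implies that a bilinear system for $f,g$ can never determine
$y$. Such a system consists of multiples of a single identity. Write this
identity as in (\ref{E:omega}), with $F=1$, $G=y$ and $e^\theta=f$. Its
highest derivative of $\kappa$ occurs in the term
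$2\omega_M\kappa^{(2M-2)}$, where $\omega_M$ is a nonzero polynomial in
$y,y'$. So the identity can be solved locally for $f$, for \emph{any}
function $y$ with $\omega_M\not\equiv0$.

The bound in the theorem is attained. Eliminating $kg$ from (\ref{E:three})
gives the bilinear equation for $P_{VI}$ found in \cite{H}, and the second
equation of (\ref{E:sys5}) is bilinear in $f_0,g_0$.

For the proof, suppose that there are two independent identities.
Subtracting a multiple of one from the other if necessary, we may assume
that their top parts are independent. We fix $x_0\in\Omega$ such that
\begin{itemize}
\item each of their coefficients is either identically zero, or finite and
nonzero at $x_0$;
\item the two top parts remain independent when evaluated at $x_0$;
\item $t=z(x_0)$ is a transcendental number.
\end{itemize}
Only countably many points are excluded. We will test the identities on
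solutions of large energy, which near $x_0$ are close to elliptic or
hyperbolic functions. Limits of this kind go back to Painlev\'e and Boutroux
\cite{Bou}. The difficulty is that nothing is known about the gauge factor,
and we deal with this first.

\subsection{The gauge factor becomes Gaussian}
The following estimate is proved by a standard weighted maximum argument.

\begin{lemma}\label{L:bound}
Let $M\ge1$. Suppose that $\kappa$ is holomorphic on a closed disc of radius
$\rho\le1$ and satisfies there
\begin{equation}\label{E:ineq}
|\kappa|^M\le C\max\big(1,|\kappa|,|\kappa'|,\dots,|\kappa^{(2M)}|\big)^{M-1}.
\end{equation}
Then $|\kappa|$ at the centre is bounded in terms of $C$, $M$ and $\rho$
only.
\end{lemma}

\begin{proof}
Let $d$ be the distance to the boundary and let $p=2M^2$. Take a point where
$d^p|\kappa|$ is maximal, and denote the values of $d$ and $|\kappa|$ there
by $d_*$ and $\kappa_*$. If $\kappa_*\le1$, the maximum is at most $1$.

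Otherwise, note that $|\kappa|\le2^p\kappa_*$ within distance $d_*/2$ of
that point. Cauchy's estimates bound the maximum in (\ref{E:ineq}) at that
point by $C_1d_*^{-2M}\kappa_*$, with $C_1=C_1(M)$. So (\ref{E:ineq}) gives
$d_*^p\kappa_*\le CC_1^{M-1}$. In both cases
$\rho^p|\kappa|\le\max(1,CC_1^{M-1})$ at the centre.
\end{proof}

Put $x=x_0+\eps\xi$ and let $\eps\to0$ along a sequence. From now on primes
and $D$ refer to $\xi$. Below we will construct, for each $\eps$, a solution
whose standard pair satisfies
\begin{equation}\label{E:conv}
\eps^\nu g_0/f_0\to G/F,\qquad(\log f_0)''\to(\log F)''+c_0 .
\end{equation}
Here $\nu$ is $0$ or $1$, $F$ and $G$ are entire, $c_0$ is a constant, and
the convergence is locally uniform outside the zeros of $F$. The chosen pair
of that solution can be written as
\[
(f,\eps^\nu g)=e^{\theta_\eps}(F_\eps,G_\eps),\qquad
(F_\eps,G_\eps)=e^{-c_0\xi^2/2}(f_0,\eps^\nu g_0).
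\]
The functions $\theta_\eps$ are holomorphic on discs that exhaust the
$\xi$-plane. This is where we use the absence of common zeros.

Let $\cL$ be an identity of order $N$, and regard $\eps^N\cL$ as a form in
the variable $\xi$ acting on $(f,\eps^\nu g)$. If its coefficients converge
locally uniformly to constants, we denote the limit form by $\cL_0$. For
$\nu=0$ this always happens, and $\cL_0$ is the top part of $\cL$ evaluated
at $x_0$. Let $\omega_0,\dots,\omega_M$ be the coefficients in
(\ref{E:omega}) for $\cL_0$ and $(F,G)$. For $\nu=0$ and $Y=G/F$ we have
\begin{equation}\label{E:top}
\omega_M=a+bY+cY^2\quad(N\text{ even}),\qquad\omega_M=NbY'\quad(N\text{ odd}),
\end{equation}
where $a,b,c$ are the coefficients of $\cL_0$.

Call a function of $\xi$ \emph{tame} if it is elliptic, or if it is rational
in $e^\xi$ and finite at $e^\xi=0$ and $\infty$.

\begin{lemma}\label{L:gauge}
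Suppose that for one identity $\omega_M\not\equiv0$ and all the quotients
$\omega_j/\omega_M$ are tame (with a common period lattice). Then there is a
constant $\lambda$ such that
\begin{equation}\label{E:limit}
\cL_0\big(e^{\lambda\xi^2/2}F,\,e^{\lambda\xi^2/2}G\big)=0
\end{equation}
for every identity that has a limit form.
\end{lemma}

\begin{proof}
Put $\kappa_\eps=\theta_\eps''$. By (\ref{E:omega}) the given identity reads
$\sum_{j\le M}\omega_{j,\eps}\Theta_j[\kappa_\eps]=0$, and by (\ref{E:conv})
$\omega_{j,\eps}\to\omega_j$ outside the zeros of $F$.

Consider a point where $F\ne0$ and $\omega_M\neq0$. By (\ref{E:Theta}),
$\kappa_\eps$ satisfies (\ref{E:ineq}) near this point for small $\eps$,
with $C$ independent of $\eps$. By Lemma~\ref{L:bound} the $\kappa_\eps$ are
uniformly bounded near the point. The remaining points are isolated, so the
maximum principle gives a local bound there too. By Montel's theorem a
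subsequence converges locally uniformly to an entire function $\kappa$, and
$\sum_j\omega_j\Theta_j[\kappa]=0$.

The poles of the quotients $\omega_j/\omega_M$ lie in finitely many cosets
of a lattice of rank one or two. Choose $\rho\le1$ so that the discs of
radius $3\rho$ about them are disjoint. Outside the discs of radius $\rho$
the quotients are bounded, so $\kappa$ satisfies (\ref{E:ineq}) there with a
single constant. By Lemma~\ref{L:bound}, $\kappa$ is bounded outside the
discs of radius $2\rho$, and by the maximum principle it is bounded
everywhere. Hence $\kappa$ is a constant $\lambda$. Passing to the limit
along the same subsequence in any other identity gives (\ref{E:limit}).
\end{proof}

The Gaussian factor in (\ref{E:limit}) multiplies a product such as
$G(\xi+\zeta)F(\xi-\zeta)$ by $e^{\lambda\xi^2}e^{\lambda\zeta^2}$. Thus
(\ref{E:limit}) is a statement about Taylor coefficients in $\zeta$, and only
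one number $\lambda$ is available to satisfy both identities.

\subsection{Hermite polynomials}
Define polynomials $h_n$ by
\[
e^{\lambda\zeta^2+\zeta}=\sum_{n\ge0}h_n(\lambda)\zeta^n .
\]
They are related to the Hermite polynomials by
$H_n(X)=n!\,(2X)^n\,h_n\big(-1/(4X^2)\big)$. Schur's irreducibility theorem
\cite{Sch} implies that Hermite polynomials of different degrees have no
common root other than $0$ (\cite{GG}, Lemma~3.1). Since $h_n(0)=1/n!$, we
conclude:
\begin{equation}\label{E:schur}
h_n(0)\ne0,\qquad\text{and $h_n$, $h_{n'}$ have no common root if }n\ne n'.
\end{equation}

\subsection{$P_V$}
A constant linear change of $(f,g)$ preserves the class (\ref{E:L}), so we
work from the start with $g/f=w$. We rescale $x$ so that $d\log z/dx=1$ at
$x_0$. For $Y_\eps=\eps^\nu w$ and $\E=\eps^2E$, equations (\ref{E:sys5})
give
\begin{gather*}
Y_\eps''=2\E Y_\eps-\nu\delta t^2Y_\eps^3+O(\eps),\qquad\E'=O(\eps),\\
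(\log f_0)''=\tfrac12\nu\delta t^2Y_\eps^2+\text{const}\cdot\E+O(\eps).
\end{gather*}
Here $O(\eps)$ stands for $\eps$ times a polynomial in $Y_\eps,Y_\eps',\E$
with coefficients holomorphic in $\xi$ and $\eps$. The limit system has the
solutions $Y=G/F$, $\E=\frac12$, where
\[
(F,G)=(1,\cosh\xi)\ \text{ for }\nu=0,\qquad
(F,G)=(\sinh\xi,K)\ \text{ for }\nu=1,
\]
and $K^2=-2/(\delta t^2)$.

Take the solution of $P_V$ for which $Y_\eps,Y_\eps'$ agree with $Y,Y'$ at
$\xi=1$. By (\ref{E:E5}), $\E\to\frac12$ at that point. Continuous dependence
on parameters, along paths avoiding the zeros of $F$, gives (\ref{E:conv}).
We need both limits.

\medskip\noindent\emph{The limit $\nu=0$.}
Here $F(\xi+\zeta)F(\xi-\zeta)=1$ and
\begin{align*}
G(\xi+\zeta)F(\xi-\zeta)&=\cosh\xi\cosh\zeta+\sinh\xi\sinh\zeta,\\
G(\xi+\zeta)G(\xi-\zeta)&=\cosh^2\xi+\sinh^2\zeta .
\end{align*}
For odd $N$, every $\omega_j$ is a multiple of $\sinh\xi$. For even $N$ and
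$j<M$, $\omega_j$ is a linear combination of $b\cosh\xi$ and $c$. In view of
(\ref{E:top}) the quotients are tame, and Lemma~\ref{L:gauge} applies.
Equation (\ref{E:limit}) becomes $b\,h_N(\lambda)=0$ for odd $N$, and
\[
(a+c\cosh^2\xi)\frac{\lambda^M}{M!}+b\,h_N(\lambda)\cosh\xi+c\,q_N(\lambda)=0
\]
for even $N$. Here $q_N(\lambda)$ is the coefficient of $\zeta^N$ in
$e^{\lambda\zeta^2}\sinh^2\zeta$.

If $\lambda\ne0$, we get $c=0$, then $a=0$, and then $h_N(\lambda)=0$. The
two independent limit forms are thus multiples of $D^Ng\cdot f$ with
different values of $N$. This contradicts (\ref{E:schur}).

If $\lambda=0$, we get $b=c=0$, because $h_N(0)\neq0$ and
$q_N(0)=2^{N-1}/N!\ne0$. Both limit forms are then multiples of
$D^Nf\cdot f$, with different even values of $N$. So one of the identities
has even order $N\ge4$, and by the choice of $x_0$ its coefficients $b_N$ and
$c_N$ vanish identically.

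\medskip\noindent\emph{The limit $\nu=1$.}
Since $b_N=c_N=c_{N-1}=0$, this last identity has a limit form
\[
\cL_0=aD^Nf\cdot f+bD^{N-1}g\cdot f+cD^{N-2}g\cdot g,\qquad a\ne0 .
\]
The three generating products are now
\[
\sinh^2\xi-\sinh^2\zeta,\qquad K\sinh(\xi-\zeta),\qquad K^2 .
\]
Hence $\omega_M=a$, and the other $\omega_j$ are combinations of
$1/\sinh^2\xi$ and $\cosh\xi/\sinh^2\xi$. Lemma~\ref{L:gauge} applies again,
with a new constant $\lambda$.

After division by $e^{\lambda\xi^2}$, the left-hand side of (\ref{E:limit})
is $a\frac{N!}{M!}\lambda^M\sinh^2\xi$ plus a combination of $1$ and
$\cosh\xi$. So $\lambda=0$. As $N\ge4$, what remains is
\[
-2^{N-1}a-bK\cosh\xi=0 .
\]
This forces $a=0$, a contradiction. Theorem~\ref{T:no} is proved for $P_V$.

\subsection{$P_{VI}$}
Now we rescale $x$ so that $dz/dx=1$ at $x_0$, and we take $\nu=0$. For
$\E=\eps^2m/(t(t-1))$, equations (\ref{E:a}) and (\ref{E:b}) give
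\[
y''=\Pi_y\E+O(\eps),\qquad\E'=O(\eps),\qquad
(\log f_0)''=(\text{const}-y)\E+O(\eps),
\]
with $z=t$ in $\Pi$.

Let $\wp$ be the Weierstrass function whose branch values $e_1,e_2,e_3$ are
the numbers $0,1,t$ diminished by $\frac13(1+t)$. Then
$Y=\wp+\frac13(1+t)$ satisfies $Y'^2=4Y(Y-1)(Y-t)$, and $(Y,2)$ solves the
limit system for $(y,\E)$. Take the solution of $P_{VI}$ for which $y,y'$
agree with $Y,Y'$ at some fixed point where $Y\ne0,1,t,\infty$. By
(\ref{E:m}), $\E\to2$ at that point. As before we get (\ref{E:conv}), this
time with
\[
F=\sigma^2,\qquad G=Y\sigma^2 .
\]
All the $\omega_j$ are elliptic, and $\omega_M\not\equiv0$ by (\ref{E:top}).
So Lemma~\ref{L:gauge} applies.

To evaluate (\ref{E:limit}) we use the co-sigma functions
$\sigma_j=\sigma\sqrt{\wp-e_j}$, $j=1,2,3$, and we put $\sigma_0=\sigma$.
Let $d_j=(e_j-e_k)(e_j-e_l)$, where $\{j,k,l\}=\{1,2,3\}$. With
$P=\wp(\xi)-e_j$ and $R=\wp(\zeta)-e_j$, the classical addition formulas
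(\cite{Law}, Ch.~6) are
\begin{align*}
\sigma(\xi+\zeta)\sigma(\xi-\zeta)&=\sigma(\xi)^2\sigma(\zeta)^2(R-P),\\
\sigma_j(\xi+\zeta)\sigma_j(\xi-\zeta)&=\sigma(\xi)^2\sigma(\zeta)^2(PR-d_j),\\
\wp(\xi+\zeta)-\wp(\xi-\zeta)&=-\wp'(\xi)\wp'(\zeta)/(P-R)^2 .
\end{align*}
In particular $\sigma_j(2\zeta)=\sigma(\zeta)^4(R^2-d_j)$ and
$\sigma(2\zeta)=-\sigma(\zeta)^4\wp'(\zeta)$.

The functions $G_j=\sigma_j^2$ are $G$, $G-F$ and $G-tF$. Since
$(PR-d_j)^2-d_j(P-R)^2=(P^2-d_j)(R^2-d_j)$, we find
\begin{equation}\label{E:add}
\begin{aligned}
G_j(\xi+\zeta)G_j(\xi-\zeta)-d_jF(\xi+\zeta)F(\xi-\zeta)
&=F(\xi)^2\phi_j(\wp(\xi))\,\sigma_j(2\zeta),\\
G(\xi+\zeta)F(\xi-\zeta)-G(\xi-\zeta)F(\xi+\zeta)
&=F(\xi)^2\wp'(\xi)\,\sigma_0(2\zeta),
\end{aligned}
\end{equation}
where
\[
\phi_j(X)=(X-e_j)^2-d_j=X^2-2e_jX-2e_j^2-(e_1e_2+e_2e_3+e_3e_1).
\]
The $e_j$ are distinct, so $\phi_1,\phi_2,\phi_3$ are a basis of the
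polynomials of degree at most two (a Vandermonde determinant). Hence a limit
form of even order $N$ has a unique expression
\[
\cL_0=\sum_{j=1}^3\ell_j\big(D^Ng_j\cdot g_j-d_jD^Nf\cdot f\big),\qquad
(g_1,g_2,g_3)=(g,\ g-f,\ g-tf).
\]
A limit form of odd order is $\ell_0D^Ng\cdot f$.

Define polynomials $p_{j,n}$ by
\[
e^{\mu\zeta^2}\sigma_j(\zeta)=\sum_np_{j,n}(\mu)\,\zeta^n,
\]
where $n$ runs over the odd numbers for $j=0$ and over the even numbers for
$j=1,2,3$. By (\ref{E:add}) and the independence of the $\phi_j$, equation
(\ref{E:limit}) is equivalent to
\[
\ell_j\,p_{j,N}(\lambda/4)=0\quad\text{for each $j$ that occurs.}
\]
Two independent limit forms therefore make $\lambda/4$ a common root of
$p_{j,n}$ and $p_{j',n'}$ for some $(j,n)\ne(j',n')$. The next lemma excludes
this and completes the proof of Theorem~\ref{T:no}.

\begin{lemma}
If $t$ is transcendental and $(j,n)\ne(j',n')$, then $p_{j,n}$ and
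$p_{j',n'}$ have no common root.
\end{lemma}

\begin{proof}
The polynomial $p_{j,n}$ is homogeneous of degree $\lfloor n/2\rfloor$ in
$\mu,e_1,e_2,e_3$. It has rational coefficients, and its leading coefficient
in $\mu$ is $1/\lfloor n/2\rfloor!$. So the resultant of the two polynomials
is a homogeneous polynomial, with rational coefficients, on the plane
$e_1+e_2+e_3=0$. It suffices to find one point of this plane where the
resultant does not vanish. For then it is a nonzero polynomial in $t$ over
$\mathbb Q$, and $t$ is not one of its roots.

At the point $(e_1,e_2,e_3)=(-\frac23,\frac13,\frac13)$ we have
\[
\sigma_0=e^{-\zeta^2/6}\sinh\zeta,\qquad\sigma_1=e^{-\zeta^2/6}\cosh\zeta,
\qquad\sigma_2=\sigma_3=e^{-\zeta^2/6}.
\]
There $p_{0,n}$ and $p_{1,n}$ become $h_n(\mu-\frac16)$, and $p_{2,n}$
becomes a nonzero multiple of $(\mu-\frac16)^{n/2}$.

After permuting the $e_j$ we may assume that either $j,j'\in\{0,1\}$ or
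$(j,j')=(1,2)$. In the first case $n\ne n'$, and there is no common root by
the second part of (\ref{E:schur}). In the second case there is none by the
first part.
\end{proof}

\section{Comparison of the forms}
For $P_{VI}$ the gauge invariant forms now compare as follows.
\begin{center}
\begin{tabular}{lcc}
 & entire functions & highest degree\\ \hline
Ohta et al.\ \cite{ORGT} & 8 & 2\\
Hietarinta \cite{H} & 2 & 4\\
Theorem~\ref{T:tri} & 2 & 3\\
Theorem~\ref{T:three} & 3 & 2\\
excluded by Theorem~\ref{T:no} & 2 & 2
\end{tabular}
\end{center}
Theorem~\ref{T:no} also shows that the trilinear form of $P_V$ in \cite{H}
has the lowest possible degree.

The obstruction does not occur for the lower equations. Bilinear pairs for
$P_I$--$P_{III}$ are given in \cite{H}, and a bilinear system in two
functions for $P_{IV}$ is due to \cite{HK} (see \cite{HZ}). Explicitly,
differentiating the fourth equation
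\[
2yy''=y'^2+3y^4+8zy^3+4(z^2-\alpha)y^2+2\beta
\]
and taking $(\log f)''=-y^2-2zy$ as in \cite{H}, we get from (\ref{E:D})
\[
D_z^2f\cdot f+2g^2+4zfg=0,\qquad
\big(D_z^3-4(z^2-\alpha)D_z\big)g\cdot f=4g^2+4zfg .
\]
Here $\beta$ is an integration constant, just as $\gamma-\delta$ is in
(\ref{E:three}). For $P_V$ and $P_{VI}$, Theorem~\ref{T:no} excludes pairs of
this weaker kind too.

The theorem does not cover pairs with common zeros, or representations in
which $y$ is a more complicated expression than a quotient. It also leaves
out $P_V$ with $\delta=0$, which is reducible to $P_{III}$ or to
quadratures. Among representations $y=g/f$ without common zeros, however,
the dividing line is now known: two bilinear equations are enough up to
$P_{IV}$, and for $P_V$ and $P_{VI}$ one has to accept either a trilinear
equation or a third function.

\end{document}
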